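\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Si}{\Sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ko}{\mathcal{K}o}
\newcommand{\Co}{\mathcal{C}o}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\BSD}{\widehat{\mathit{BSD}}}

\begin{document}

\title{Bypass Triangles Determine the Bordered Floer Category}
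\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a dg category is generated by the dividing sets on a surface with boundary, that bypass triples form distinguished triangles, and that morphisms are normalized as in sutured Floer homology. If this structure persists when marked points are added, then the category is the bordered sutured category of R. Zarev. The formal contact category of B. Cooper has the conjectured Grothendieck group, but is not equivalent to Zarev's category. The contact category of K. Honda does not embed in a triangulated envelope unless the surface is a disk or a sphere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper recovers the differential graded category which bordered Floer theory assigns to a surface from the bypass triangles of contact topology. Comparisons of this kind were known for the disk. We treat every surface with boundary, and then determine how the formal and geometric contact categories fit into the comparison.

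\subsection{Contact categories and bordered Floer categories}

Let $\Si$ be an oriented surface with marked points $m$ on its boundary. The objects of K. Honda's contact category $\Co(\Si)$ are dividing sets, and its morphisms are spanned by tight contact structures on $\Si\times[0,1]$ \cite{HT}. Each bypass move belongs to a triangle of three such moves. On the Floer side, R. Lipshitz, P. Ozsv\'ath and D. Thurston \cite{LOT} and R. Zarev \cite{Z1} attach a strands algebra $\A(\Z)$ to an arc diagram $\Z$ for the surface.

B. Cooper \cite{C} defined the formal contact category $\Ko_+(\Si,m)$ by forcing bypass triangles to be distinguished. His main theorem assigns modules to dividing sets and distinguished triangles to bypass triangles, in order to produce a comparison functor
\begin{equation}\label{comparison}
\Ko_+(\Si,m)\longrightarrow \A(\Z)\text{-mod}.
\end{equation}
He states an equivalence for the disk, and asks whether the various Floer theories assign equivalent categories to surfaces.

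The closest later results are the following. K. Honda and Y. Tian embedded the graded contact category of a disk in a triangulated category of modules, and asked whether the contact category of a general surface embeds in its triangulated envelope \cite{HT}. For all surfaces with boundary, D. Mathews identified the \emph{homology} of $\A(\Z)$ with an algebra of tight contact structures \cite{M2}, and Zarev identified it with a sum of sutured Floer groups \cite{Z2}. The homology does not determine the category, because there are higher products \cite{M3}. Symplectic descriptions of the category appear in \cite{Au,DJL,SZ}. The recent papers \cite{BLSY,SHI} compare instanton and Heegaard Floer homology groups, and are not used here.

\begin{question}
Do bypass triangles determine the bordered Floer category of an arbitrary surface with boundary, including its higher products?
\end{question}

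\subsection{Summary of main results}

Put $n=|m|/2-\chi(\Si)$, and let $b_1$ be the first Betti number of $\Si$. Fix the Euler number $n-2k$ of the dividing sets. The ground field is $\FF=\ZZ/2$.

Section \ref{algsec} reviews minimal models. In Section \ref{defsec} we define a \emph{bypass category}. This is a pretriangulated dg category generated by dividing sets, equipped with $\mathrm{Spin}^c$ data, in which bypass triples are the vertices of distinguished triangles. It satisfies the normalization of sutured Floer homology: certain product sutured manifolds contribute rank one, and certain overtwisted ones contribute zero. No maps, relations or Maslov degrees are specified. A bypass category is \emph{stable} if it extends when marked points are added. Graded modules over $\A(\Z)$ form a stable bypass category $\B(\Si,m,k)$.

Sections \ref{elemsec} and \ref{compsec} prove the main theorem.

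\begin{thm}\label{mainthm}
Let $\Si$ be a compact connected oriented surface with boundary. Every stable bypass category for $(\Si,m,k)$ is quasi-equivalent to $\B(\Si,m,k)$. The equivalence matches the objects of all boundary connected dividing sets, up to shift.

Stability need not be assumed if some boundary component has at least $2b_1+2$ marked points, and either $k\notin\{1,n-1\}$ or $b_1\le 1$.
\end{thm}

So any two Floer theories whose surface categories obey these axioms assign equivalent categories to every surface with boundary. We do not construct such categories for monopole or embedded contact homology. We also do not know whether stability can be dropped in the cases which the last sentence of the theorem omits.

Section \ref{formalsec} concerns the formal contact category, on which no normalization is imposed. The obvious strengthening of Cooper's theorem, that \eqref{comparison} is an equivalence onto the perfect modules, holds for Grothendieck groups and fails for categories.

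\begin{thm}\label{formalthm}
There is an isomorphism
$$K_0(\Ko_+(\Si,m))\cong\textstyle\bigwedge^* H_1(\Si,\partial_+\Si;\FF),$$
as conjectured in \cite[\S 5.4]{C}. If $n\ge 2$ then $\Ko_+(\Si,m)$ is not Morita equivalent to $\A(\Z)$.
\end{thm}

The second statement includes disks with at least six marked points, and so contradicts \cite[Thm.~6.14]{C}; see Remark \ref{diskremark}. Section \ref{geosec} answers the question of Honda and Tian.

\begin{thm}\label{geothm}
Let $\Si$ be a compact connected oriented surface other than the disk or the sphere. No linear functor from $\Co(\Si)$, or from its universal cover, to a triangulated category is faithful and takes bypass triangles to distinguished triangles.
\end{thm}

\section{Algebraic constructions}\label{algsec}

This section collects standard facts about minimal models and Koszul duality in the form needed later; see \cite{K} for background. Until Section \ref{formalsec}, dg categories are $\ZZ$-graded and $d$ has degree $1$. We write $\Hom^*(X,Y)$ for the total cohomology of a morphism complex. The notation $X\sim Y$ means that $X$ is homotopy equivalent to a shift of $Y$.

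\subsection{Minimal models}

Let $E$ be a finite set, and order a subset $\La\subset\ZZ^E$ coordinatewise. A family $(P_c)_{c\in\La}$ of objects of a pretriangulated dg category $\X$ is \emph{directed} if $\Hom^*(P_c,P_c)=\FF$ and $\Hom^*(P_c,P_{c'})=0$ unless $c\le c'$. For an interval $x=[c,c']$ in $\La$, put $H_x=\Hom^*(P_c,P_{c'})$.

\begin{defn}
A \emph{minimal model} of a directed family is a dg category $\Omega$ with object set $\La$, together with a quasi-fully faithful dg functor $\Omega\to\X$ taking $c$ to $P_c$. We require that $\Omega$ is freely generated by graded spaces $V_x$ of morphisms $c\to c'$, one for each interval $x=[c,c']$ with $c<c'$, and that $dV_x$ consists of words of length at least two.
\end{defn}

Words are read from left to right. Let $D_x$ be the cohomology of the complex of words of length at least two from $c$ to $c'$. It depends only on the generators belonging to proper subintervals of $x$, and there is an exact triangle
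\begin{equation}\label{les}
V_x\xrightarrow{\ d\ } D_x\longrightarrow H_x\longrightarrow V_x .
\end{equation}
Minimal models exist by induction on the size of $x$: adjoin generators which kill the kernel and fill the cokernel of $D_x\to H_x$. If the $P_c$ generate $\X$ under shifts and cones, then $\Omega^{\mathrm{pretr}}\to\X$ is a quasi-equivalence.

\begin{prop}\label{koszulprop}
Suppose that the $P_c$ generate $\X$. Suppose also that there are objects $L_c$ such that $\Hom^*(P_a,L_c)$ is one-dimensional for $a=c$ and zero otherwise.
\begin{enumerate}
\item $L_{c'}\sim R_{c'}$, where $R_{c'}$ is the twisted complex
$$R_{c'}=P_{c'}\oplus\bigoplus_{c<c'}V_{[c,c']}[1]\otimes P_c .$$
The component of its differential from $v\otimes P_c$ to $P_{c'}$ is $v$. The component from $v\otimes P_c$ to $v'\otimes P_a$ is the sum of the words $w$ for which $wv'$ occurs in $dv$.
\item For $c<c'$, the space $\Hom^*(L_{c'},L_c)$ is dual to $V_{[c,c']}$, up to shift. Composition through $L_a$ is dual to the component $V_{[c,c']}\to V_{[c,a]}\otimes V_{[a,c']}$ of $d$.
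\end{enumerate}
\end{prop}

\begin{proof}
The module of non-empty words ending at $c'$ is free on their last letters. The complex $R_{c'}$ is the cone of its inclusion into the representable module, so it resolves the one-dimensional module at $c'$. A non-zero class $P_{c'}\to L_{c'}$ extends over $R_{c'}$, because the obstructions lie in the groups $\Hom^*(P_c,L_{c'})=0$ with $c<c'$. The extension is a quasi-isomorphism of modules. This proves (1), since the $P_c$ generate.

Maps from $R_{c'}$ to the one-dimensional module at $c$ form the dual of $V_{[c,c']}[1]$, with zero differential. A lift of such a map to $R_{c'}\to R_c$ removes a last letter from the words of $dv$. Modulo non-empty words it is therefore given by the quadratic part of $d$. This proves (2).
\end{proof}

\subsection{Truncations}

Fix $e\in E$ and $r\in\ZZ$. Let $\X_{\ge}$ and $\X_<$ be generated by the $P_c$ with $c_e\ge r$ and $c_e<r$ respectively. Directedness gives $\Hom^*(\X_\ge,\X_<)=0$. Hence a distinguished triangle
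\begin{equation}\label{trunc}
W_\ge\longrightarrow W\longrightarrow W_<\longrightarrow W_\ge[1],
\qquad W_\ge\in\X_\ge,\quad W_<\in\X_<,
\end{equation}
is determined by $W$ up to isomorphism. When $W$ is a twisted complex in the $P_c$, the outer terms are the evident subcomplex and quotient.

\section{Bypass categories}\label{defsec}

In this section we fix the surface topology, state the axioms, and recall why bordered Floer theory satisfies them.

\subsection{Dividing sets and their lifts}

Let $\Si$ be a compact connected oriented surface with non-empty boundary. The set $m$ meets each boundary component in a positive even number of points. The intervals of $\partial\Si\setminus m$ have alternating signs, and $\partial_+\Si$ is the union of the positive ones. We assume $n\ge1$, which excludes only the trivial case of the disk with two points.

A \emph{dividing set} $\ga$ is a properly embedded $1$-manifold with boundary $m$ which splits $\Si$ into regions $R_+$ and $R_-$ compatible with these signs. Its \emph{weight} is $k=-\chi(R_+,\partial_+\Si)$, so that its Euler number is $n-2k$. It is \emph{boundary connected} if every component of $\Si\setminus\ga$ meets $\partial\Si$. A \emph{bypass triple} consists of three dividing sets which agree outside a disk, and inside it are the three ways of joining six boundary points by parallel chords.

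Give $R_+$ a handle decomposition relative to $\partial_+\Si$. Let $z(\ga)$ be the sum of the centers of the $1$-handles minus the centers of the other handles. This $0$-chain has degree $k$. Fix one $0$-chain $z_0$ of degree $k$.

\begin{defn}
A \emph{lift} of $\ga$ is a $1$-chain $c$ in $\Si$ with $\partial c=z(\ga)-z_0$, taken modulo boundaries.
\end{defn}

This is the usual description of relative $\mathrm{Spin}^c$ structures by Euler chains. The lifts form an $H_1(\Si;\ZZ)$-torsor which does not depend on the handle decomposition, and they are carried along isotopies. If two dividing sets of equal weight agree outside a disk, their lifts are identified by adding a chain in that disk. A \emph{lifted bypass triple} is a bypass triple with lifts which correspond in this way.

\subsection{Quadrangulations}

Choose a \emph{corner} in each interval of $\partial\Si\setminus m$, with the sign of that interval. A \emph{quadrangulation} $Q$ is a family of arcs with disjoint interiors, each joining a positive corner to a negative one, which cuts $\Si$ into squares. There are $n$ squares. The dual graph $\Ga$ has the squares as vertices and the arcs as its edge set $E$. It is a deformation retract of $\Si$. It has no loops, since all corners lie on $\partial\Si$.

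A side of a square is \emph{incoming} if it runs counterclockwise from a positive corner to a negative one, and \emph{outgoing} otherwise. This orients the edges of $\Ga$.

There are two \emph{smoothings} of a square, that is, ways of joining the midpoints of its sides by disjoint arcs. The square is \emph{occupied} if the smoothing leaves its positive corners connected, and \emph{empty} otherwise. A set $S$ of occupied squares determines an \emph{elementary dividing set} $\ga_S$ of weight $|S|$.

We use the following results of Mathews \cite{M1,M2}.
\begin{enumerate}
\item[(Q1)] Quadrangulations exist, and any two are related by \emph{slides}. A slide replaces an arc by another long diagonal of the hexagon formed by the two adjacent squares.
\item[(Q2)] Every boundary connected dividing set is elementary for some quadrangulation.
\item[(Q3)] Quadrangulations correspond to arc diagrams. Squares correspond to matched pairs, and edges of $\Ga$ to the intervals between consecutive points.
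\end{enumerate}

The chain $z(\ga_S)$ is the sum of the centers of the squares in $S$. After moving $z_0$ to a set $S_0$ of $k$ squares, the lifted elementary dividing sets $\ga_c$ are therefore indexed by
$$\La=\{c\in\ZZ^E : S(c):=S_0+\partial c\ \text{ has all coefficients in }\{0,1\}\}.$$

Let $\rho$ be a diffeomorphism, supported in a thin collar of $\partial\Si$, which drags each marked point and each corner back to the preceding one. It reverses the signs of the corners. So $\rho Q$ has the same dual graph as $Q$, with all edges reversed. Write $\ga^*_T$ for the elementary dividing set of $\rho Q$ with occupied set $T$. As a curve it is $\rho(\ga_{T^c})$, where $T^c$ is the complement of $T$. Since $z(\ga_T^*)=z(\ga_T)$, the lifts $\ga^*_c$ of these dividing sets are also indexed by $\La$.

\subsection{The axioms}

\begin{defn}\label{bypassdef}
Let $0\le k\le n$. A \emph{bypass category} for $(\Si,m,k)$ is a pretriangulated dg category $\X$ with an object $F(\ga)$ for each lifted dividing set of weight $k$, subject to the following conditions.
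\begin{enumerate}
\item[(B1)] If $\ga$ and $\ga'$ are isotopic then $F(\ga)\sim F(\ga')$. If $\ga$ has a contractible closed component then $F(\ga)\sim0$.
\item[(B2)] The objects of a lifted bypass triple, suitably ordered and shifted, are the vertices of a distinguished triangle.
\item[(B3)] For every quadrangulation, $\Hom^*(F(\ga_a),F(\ga^*_c))$ is one-dimensional if $a=c$ and is zero otherwise.
\item[(B4)] The objects $F(\ga)$ generate $\X$ under shifts and cones.
\end{enumerate}
\end{defn}

\begin{remark}\label{normremark}
Condition (B3) is the normalization of sutured Floer homology. Let $M(\ga,\ga')$ be $\Si\times[0,1]$ with sutures $\ga$ on the bottom, $\ga'$ on the top, and arcs along the side from $(p,0)$ to $(\rho(p),1)$ for $p\in m$. In $M(\ga_S,\ga_T^*)$ the rectangles over the arcs of $Q$ are product disks. They cut the manifold into one ball for each square. The suture on a ball is connected exactly when its square has the same state in $S$ and $T$. By \cite[\S 9]{J}, the group $\SFH$ vanishes if $S\ne T$. If $S=T$ it has rank one, in the $\mathrm{Spin}^c$ structure for which the two Euler chains cancel.
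\end{remark}

Gluing a square to $\Si$ along one boundary side adds two marked points. Glue on $2N$ squares in succession along one boundary component, and call the new marking $m_N$. Let $\ga_N$ be the extension of $\ga$ in which the first $N$ new squares are occupied and the others are empty. Thus $\ga_N$ is $\ga$ together with $2N$ small boundary-parallel arcs.

\begin{defn}
A bypass category $(\X,F)$ is \emph{stable} if, for infinitely many $N$, there are a bypass category $(\X_N,F_N)$ for $(\Si,m_N,k+N)$ and a quasi-fully faithful functor $\iota:\X\to\X_N$ with $\iota F(\ga)\sim F_N(\ga_N)$ for all boundary connected $\ga$.
\end{defn}

\subsection{The bordered category}

Let $\Z$ be the arc diagram of $Q$. Of the two mutually opposite conventions for $\A(\Z)$, we use the one in which strands move along the edges of $\Ga$. Consider the dg category with object set $\La$ whose morphisms $c\to c'$ are spanned by the strand diagrams from $S(c)$ to $S(c')$ with multiplicities $c'-c$. It is $\ZZ$-graded by the Maslov grading, once each $c$ is lifted to the grading group of $\A(\Z)$. Its pretriangulated hull $\B(\Si,m,k)$ is the category of finite bounded graded type $D$ structures over $\A(\Z)$.

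The next proposition assembles known results. It is the part of Cooper's construction of \eqref{comparison} that we need.

\begin{prop}\label{existprop}
$\B(\Si,m,k)$ is a bypass category.
\end{prop}

\begin{proof}
Let $W_\ga$ be the cap of $\ga$: the manifold $\Si\times[0,1]$ with its bottom parameterized by $\Z$ and with $\ga$ on its top. We use four facts.
\begin{enumerate}
\item The type $D$ structure $\BSD(W_\ga)$ is a graded invariant, and may be taken finite and bounded \cite{Z1}. Since $W_\ga$ retracts onto its bottom, there are no periodic domains and the grading group acts freely and transitively on the grading set. Modulo shifts, the grading of a generator records its relative $\mathrm{Spin}^c$ structure. So a lift of $\ga$ makes $\BSD(W_\ga)$ into an object $F(\ga)$, well defined up to shift.
\item The cap of an elementary dividing set has a type $D$ structure with one generator \cite[\S 6]{Z2}. Thus $F(\ga_c)$ is the object $c$.
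\item For the bypass triple in the disk with six points, one of the three modules is the cone of a homogeneous map between the other two \cite[\S 6.2]{EVVZ}. Tensoring with the bimodule of the complement of the disk, and applying the graded pairing theorem \cite{Z1}, gives a distinguished triangle for every lifted bypass triple; see \cite[\S 8.2]{C}.
\item The homology of the morphism complex between two caps is the sutured Floer homology of the manifold obtained by gluing them with a twisting slice, compatibly with $\mathrm{Spin}^c$ structures \cite{Z2}, \cite[Thm.~2.9]{AL}. Up to orientation, this manifold is $M(\ga,\ga')$.
\end{enumerate}
Facts (2) and (3) give (B4) and (B2). Fact (4) and Remark \ref{normremark} give (B3). If $\ga$ has a contractible component then $M(\ga,\ga)$ is irreducible and not taut, so its sutured Floer homology vanishes \cite[Prop.~9.18]{J}. Then $F(\ga)\sim0$ by (4). Together with (1), this gives (B1).
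\end{proof}

\section{Elementary properties of bypass categories}\label{elemsec}

Fix a bypass category $(\X,F)$ and a quadrangulation $Q$, and put $P_c=F(\ga_c)$ and $L_c=F(\ga^*_c)$. In this section we compute the morphisms between these objects and find certain words in the differential of a minimal model. The relationship between the two families is modelled on the Koszul duality of strands algebras \cite{LOT2}, and the local analysis parallels Mathews' classification of tight cubes \cite{M2}.

\subsection{Resolutions}

\begin{lemma}\label{genlemma}
The objects $P_c$ generate $\X$.
\end{lemma}

\begin{proof}
A dividing set crosses each arc of $Q$ an odd number of times. Three consecutive crossings determine a bypass triple whose other two members have fewer crossings. By (B2) we may therefore assume that each arc is crossed once. Then the dividing set is elementary, or else it has a closed component inside a square. Compare \cite[Thm.~5.11]{C}.
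\end{proof}

An interval $x=[c,c']$ in $\La$ is \emph{thin} if $h=c'-c$ lies in $\{0,1\}^E$. We then regard $h$ as a subgraph of $\Ga$. Suppose a square is \emph{bivalent} in $h$, meaning that exactly two of its sides belong to $h$. One must be incoming and one outgoing. So they are adjacent, and the square has the same smoothing at $c$ and at $c'$.

\begin{defn}
A thin interval is \emph{tight} if, at each bivalent square, the smoothing joins the two sides in $h$. It is \emph{cotight} if this happens at no bivalent square. A \emph{step} is a thin interval for which $h$ is a single edge.
\end{defn}

We now draw $\ga_T^*$ in the squares of $Q$. Number the sides of a square counterclockwise by $\ZZ/4$, so that the smoothing of $\ga_T$ joins $1$ to $2$ and $3$ to $0$. Sides $1$ and $3$ are then incoming if the square is occupied, and outgoing if it is empty. Mark three points $p_i,q_i,r_i$ on side $i$, in counterclockwise order.

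The rotation $\rho$ drags a strand around every corner. So $\ga^*_T$ consists of the four corner arcs $r_ip_{i+1}$ and the two central arcs $q_0q_1$ and $q_2q_3$. On a boundary side, $p_i$ is joined to $q_i$ and $r_i$ is the marked point.

In particular, $\ga_T^*$ crosses each arc of $Q$ three times. Consider the other two members of the resulting bypass triple. In the \emph{$0$-resolution}, $p_i$ is joined to $q_i$ on both sides of the arc. In the \emph{$1$-resolution}, $q_i$ is joined to $r_i$ on both sides. For $t\in\{0,1,*\}^E$, let $\ga^*_{c'}(t)$ be the lifted dividing set in which each edge with $t_e\ne*$ has been given the $t_e$-resolution.

\begin{lemma}\label{reslemma}
Let $h\in\{0,1\}^E$ and $c=c'-h$. If $c\in\La$ and $[c,c']$ is cotight, then $\ga^*_{c'}(h)$ is isotopic to $\ga_c$. Otherwise it has a contractible closed component.
\end{lemma}

\begin{proof}
Let $U$ be the set of sides of a square which belong to $h$. Tracing the arcs shows that a circle appears in the square in exactly three cases:
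\begin{itemize}
\item $0\in U$ and $1\notin U$, with the circle $q_0r_0p_1q_1$;
\item $2\in U$ and $3\notin U$, with the circle $q_2r_2p_3q_3$;
\item $U=\{1,3\}$, with the circle $q_1r_1p_2q_2q_3r_3p_0q_0$.
\end{itemize}
The remaining sets are
$$\varnothing,\quad \{1\},\quad\{3\},\quad\{0,1\},\quad\{2,3\},\quad\{0,1,3\},\quad\{1,2,3\},\quad\{0,1,2,3\}.$$
For these we obtain the smoothing of $\ga_{c'}$ when $|U|$ is even, and the other smoothing when $|U|$ is odd. They are the sets for which $S(c')-\partial h$ has coefficient $0$ or $1$ at the square, except for $\{1,2\}$ and $\{3,0\}$. This is the cotight condition.

It remains to identify the lift. In each square, the positive region of $\ga^*_{c'}$ contains two strips, which run around the negative corners from an incoming side to an outgoing side. They are joined by a central band if the square is occupied. Build $R_+$ from a collar of $\partial_+\Si$ by pushing fingers along the strips. The only handles are then the central bands.

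The $0$-resolution at $e$ cuts the finger which crosses $e$, and reattaches its far part to the collar. This creates no handles. The $1$-resolution attaches the near part to the collar and leaves the far part free. This creates a $1$-handle at the tail of $e$ and a $0$-handle at its head, so it subtracts $e$ from the lift.
\end{proof}

\subsection{Morphisms}

\begin{prop}\label{homprop}
The space $\Hom^*(L_{c'},L_c)$ is one-dimensional if $[c,c']$ is cotight, and the space $\Hom^*(P_c,P_{c'})$ is one-dimensional if $[c,c']$ is tight. In all other cases these spaces vanish.
\end{prop}

\begin{proof}
By (B1), (B2) and Lemma \ref{reslemma}, the object $L_{c'}$ is an iterated extension of shifts of the $P_a$ with $[a,c']$ cotight, each occurring once. Applying $\Hom^*(-,L_c)$ and (B3) gives the first statement.

Now apply the first statement to $\rho^{-1}Q$. Its objects $L_c$ are the objects $P_c$ of $Q$. Its edges are reversed, and a given state corresponds to the opposite smoothing of each square. So its cotight intervals are the tight intervals of $Q$, with their ends exchanged.
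\end{proof}

Thus the $P_c$ are directed, and every lifted elementary dividing set, for any quadrangulation, has one-dimensional endomorphisms. Fix a minimal model $\Omega$. By Proposition \ref{koszulprop}, it has one generator $g_x$ for each cotight interval $x$ with distinct ends, and no others. The generator of a step will also be called a step.

The complex $R_{c'}$ has one summand $P_{c'-h}$ for each cotight interval $[c'-h,c']$. Let $R_{c'}(t)$ be the subquotient formed by those $h$ with $h_e=t_e$ whenever $t_e\neq *$.

\begin{lemma}\label{facelemma}
We have $F(\ga^*_{c'}(t))\sim R_{c'}(t)$. If the edges with $t_e=*$ form a forest, then this object is not a direct sum of two non-zero objects.
\end{lemma}

\begin{proof}
When no edge is resolved, the first statement is Proposition \ref{koszulprop}(1). Suppose that it holds for $t$ and that $t_e=*$. Let $W$ be the object of $t$, and let $W_0,W_1$ be the objects of its two resolutions at $e$. By Lemma \ref{reslemma}, $W_0$ is built from objects $P_c$ with $c_e=c'_e$, and $W_1$ from objects $P_c$ with $c_e=c'_e-1$. Hence $\Hom^*(W_0,W_1)=0$.

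Up to shifts, (B2) gives a triangle $W_0\to W\to W_1$ or a triangle $W_1\to W\to W_0$. The second kind splits, so there is always one of the first kind. The uniqueness of \eqref{trunc} identifies $W_0$ and $W_1$ with the subcomplex and quotient of $R_{c'}(t)$. This completes the induction.

For the second statement, cut $\Si$ along the resolved arcs, each of which is crossed once. The pieces are polygons. If the dividing set has a closed component in one of them, its object is zero. Otherwise (Q2), applied to each polygon, shows that it is elementary for some quadrangulation of $\Si$. Its endomorphisms are then one-dimensional.
\end{proof}

\subsection{Words in the differential}

A \emph{chain} in a thin interval is a sequence of steps from one end to the other. We identify it with the corresponding word in $\Omega$. Two kinds of thin interval play a special role. Both are tight and cotight.

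In a \emph{diamond}, $h$ consists of two disjoint edges. There are two chains.

In a \emph{tripod}, $h$ consists of three edges with a common vertex and distinct other ends. At the common square, incoming and outgoing sides must be used alternately, so the middle one of the three sides is used second. There are therefore exactly two chains, and they use the edges in opposite orders. In one of them, $\alpha_1\alpha_2\alpha_3$, both subintervals of length two are tight. In the other, $\beta_1\beta_2\beta_3$, both are cotight. Let $r$ and $s$ be the generators of the latter two subintervals. These subintervals are not tight, so \eqref{les} gives $dr=\beta_1\beta_2$ and $ds=\beta_2\beta_3$.

\begin{prop}\label{wordprop}
Let $x=[c,c']$ be thin with at least two edges.
\begin{enumerate}
\item If $x$ and $y=[c+e,c']$ are cotight, then $dg_x$ contains the word $\theta g_y$, where $\theta$ is the step from $c$ to $c+e$.
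\item If $x$ and $[c,c'-e]$ are tight, then the composite of the non-zero classes $P_c\to P_{c'-e}\to P_{c'}$ is non-zero.
\item If $x$ is a diamond, then $dg_x$ is the sum of its two chains.
\item If $x$ is a tripod, then $dg_x=\alpha_1\alpha_2\alpha_3+r\beta_3+\beta_1s$.
\end{enumerate}
In particular, the two chains of a diamond have equal degrees, and in a tripod
\begin{equation}\label{tripoddeg}
|\beta_1\beta_2\beta_3|=|\alpha_1\alpha_2\alpha_3|+1 .
\end{equation}
\end{prop}

\begin{proof}
For (1), let $t$ agree with $c'-c$ except that $t_e=*$. Then $R_{c'}(t)$ has the two summands $P_c$ and $P_{c+e}$. By Lemma \ref{facelemma} its differential is non-zero. The only word from $c$ to $c+e$ is $\theta$, so $\theta g_y$ occurs in $dg_x$.

By (1) and Proposition \ref{koszulprop}(2), the composite $L_{c'}\to L_{c+e}\to L_c$ is non-zero. This statement for $\rho^{-1}Q$ is (2).

In a diamond the two chains are the only words of length at least two. Both occur in $dg_x$ by (1), which proves (3).

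In a tripod the words of length at least two are the two chains, $r\beta_3$ and $\beta_1s$. The last one occurs in $dg_x$ by (1). Then $r\beta_3$ occurs because $d^2=0$, and $\beta_1\beta_2\beta_3$ has the wrong degree to occur. Let $e_i$ be the edge of $\alpha_i$. Put $t_{e_1}=t_{e_2}=*$ and $t_{e_3}=1$, and put $t_e=0$ on all other edges. Neither $\{e_1,e_3\}$ nor $\{e_2,e_3\}$ gives a cotight interval ending at $c'$. So $R_{c'}(t)$ has just the two summands $P_c$ and $P_{c'-e_3}$. Its differential is non-zero by Lemma \ref{facelemma}, and the only word between these objects is $\alpha_1\alpha_2$. Hence $\alpha_1\alpha_2\alpha_3$ occurs in $dg_x$.
\end{proof}

Part (4) says that the Massey product of $\beta_1,\beta_2,\beta_3$ is the non-zero class $\alpha_1\alpha_2\alpha_3$. We will see that, for a suitable quadrangulation, all other higher products are then forced.

\section{Comparison between bypass categories}\label{compsec}

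In this section we prove Theorem \ref{mainthm}. We choose a quadrangulation for which the intervals that are both tight and cotight are forests. We then match the degrees of the steps in two bypass categories, and identify their minimal models one interval at a time.

\subsection{Forests}

\begin{lemma}\label{quadlemma}
Suppose that a boundary component $\partial_1\Si$ has at least $2b_1+2$ marked points. Then there is a quadrangulation for which $\Ga$ has no multiple edges, and $h$ is a forest for every interval that is both tight and cotight.
\end{lemma}

\begin{proof}
Remove $2b_1$ consecutive marked points from $\partial_1\Si$. We cut the resulting surface into a disk by $b_1$ arcs, each joining corners of opposite signs and having an end on $\partial_1\Si$. If the genus is $g$, first take a cut system of $2g$ arcs whose ends appear on $\partial_1\Si$ in the order $a_1\cdots a_{2g}a_1\cdots a_{2g}$. Slide the first $2g$ ends to a positive corner and the others to a negative corner. Then add one arc from $\partial_1\Si$ to each other boundary component. Extend these $b_1$ arcs to a quadrangulation. The remaining edges of its dual graph form a spanning tree.

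Split each of the $b_1$ arcs open from an end on $\partial_1\Si$, and glue in a square along two adjacent sides. This restores the $2b_1$ marked points, and subdivides every edge outside the tree. The new graph has no multiple edges, and each of its cycles passes through a vertex of valence two. An interval which is both tight and cotight has no bivalent square, so it contains no cycle.
\end{proof}

\begin{lemma}\label{forestlemma}
Let $x$ be tight and cotight, and suppose that $h$ is a forest with at least two edges. Let $\nu$ be the number of its vertices of valence at least three. There is a chain $\alpha$, depending only on $x$, such that the classes of $dg_x$ and $\alpha$ form a basis of $D_x$ and
$$|dg_x|=|\alpha|+\nu-|h|+2 .$$
These two degrees are equal only when $x$ is a diamond or a tripod.
\end{lemma}

\begin{proof}
At a square with three or four sides in $h$, list these sides in order around the square, in one direction or the other. We can do this so that the first side is outgoing if the square is initially occupied and incoming if not, and so that the initial smoothing joins the first two sides. Using a side switches the smoothing. So any two consecutive sides in the list are joined by the smoothing present just before they are used. Reversing the last three entries gives a list in which no two consecutive sides are joined in this sense.

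Since $h$ is a forest, any choice of orders at its vertices extends to a linear order of its edges. Three edges which are consecutive at one vertex can be kept consecutive. Two extensions of the same local orders differ by transpositions of adjacent disjoint edges. Let $\alpha$ be a chain extending the original lists, and $\beta$ a chain extending the reversed ones. Every subinterval of $\alpha$ is tight, and every subinterval of $\beta$ is cotight. We can pass from $\alpha$ to $\beta$ across diamonds and $\nu$ tripods, so $|\beta|=|\alpha|+\nu$ by \eqref{tripoddeg}.

Applying Proposition \ref{wordprop}(1) along $\beta$ gives $|dg_x|=|\beta|-|h|+2$. It also shows that $dg_x$ contains a word of length two. The differential of a word of length at least two contains no such word, so $[dg_x]\ne0$ in $D_x$. By Proposition \ref{wordprop}(2), $\alpha$ is non-zero in $H_x$. Now \eqref{les} shows that these two classes form a basis.

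Finally, $h$ has no bivalent vertices, so $|h|-\nu$ is the number of leaves minus the number of components. A single edge contributes $1$ to this number, a tree with three leaves contributes $2$, and any other component contributes more.
\end{proof}

\subsection{Degrees}

Let $K$ be the $2$-complex with vertex set $\La$, with an edge for each step, and with a $2$-cell attached along the two chains of each diamond and each tripod. It is a version of the discretized configuration space of a graph.

\begin{lemma}\label{connlemma}
Suppose that $\Ga$ has no multiple edges and $0<k<n$. If $2\le k\le n-2$ or $b_1\le1$, then $K$ is simply connected.
\end{lemma}

\begin{proof}
The group $H_1(\Ga)$ acts freely on $K$. The vertices of the quotient $\bar K$ are placements of $k$ tokens on distinct vertices of $\Ga$, and its edges move one token along an edge. There is a $4$-gon for any two moves along disjoint edges. There is a $6$-gon formed by the placements of two tokens on any star with three edges, the other tokens being fixed. We must show that $\pi_1(\bar K)\to H_1(\Ga)$ is an isomorphism. We use repeatedly that any two placements of equally many tokens on a connected graph are related by moves.

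Suppose first that $\Ga$ is a tree. We show by induction that $\bar K$ is simply connected for all $k$. Let $u$ be a leaf with neighbor $v$. The placements with $u$ occupied and those with $u$ empty span two simply connected subcomplexes. These are joined by edges indexed by the placements of $k-1$ spectator tokens on $\Ga-\{u,v\}$. Modulo the two subcomplexes, a $4$-gon identifies two such edges when a spectator moves along an edge of $\Ga-\{u,v\}$. A $6$-gon identifies them when a spectator jumps between two neighbors of $v$. The graph $\Ga-\{u,v\}$ becomes connected when these jumps are added. So all the joining edges are identified, as required.

In general, choose a spanning tree $T$. By the first case, $\pi_1(\bar K)$ is generated by moves along edges $e=uv$ outside $T$. The vertices $u$ and $v$ are not adjacent in $T$. So $T-\{u,v\}$ becomes connected when we add jumps between the $T$-neighbors of $u$, and jumps between the $T$-neighbors of $v$. As before, the class $\ell_e$ of the move is then independent of the spectators. This settles the case $b_1\le1$.

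If $2\le k\le n-2$, we can place two tokens on any four vertices. For disjoint edges $e$ and $e'$, a $4$-gon shows that $\ell_e$ and $\ell_{e'}$ commute. If $e$ and $e'$ share a vertex, add an edge of $T$ at that vertex. The boundary of the resulting $6$-gon is a commutator of $\ell_e^{\pm1}$ and $\ell_{e'}^{\pm1}$. So $\pi_1(\bar K)$ is abelian and is generated by the $\ell_e$. These map to a basis of $H_1(\Ga)$.
\end{proof}

\subsection{The equivalence}

\begin{lemma}\label{slidelemma}
Let $\Phi:(\X,F)\to(\X',F')$ be a quasi-equivalence of bypass categories. If $\Phi F(\ga)\sim F'(\ga)$ for the lifted elementary dividing sets of one quadrangulation, then the same holds for all lifted boundary connected dividing sets.
\end{lemma}

\begin{proof}
By (Q1) and (Q2) it suffices to consider a slide of an edge $e$. A hexagon has five chord diagrams. Two of them are elementary for all three long diagonals. The other three form a bypass triple, and each diagonal makes two of these elementary. So a new elementary dividing set $\ga$ forms a lifted bypass triple with some $\ga_c$ and $\ga_{c+e}$. The object $F(\ga)$ is indecomposable, $\Hom^*(P_{c+e},P_c)$ is zero, and $\Hom^*(P_c,P_{c+e})$ is one-dimensional. Hence $F(\ga)$ is a shift of the cone of the unique non-zero class $P_c\to P_{c+e}$. The same description holds for $F'(\ga)$.
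\end{proof}

\begin{thm}\label{rigidthm}
Suppose that some boundary component has at least $2b_1+2$ marked points, and that $k\notin\{1,n-1\}$ or $b_1\le1$. Then any two bypass categories for $(\Si,m,k)$ are related by a quasi-equivalence $\Phi$ with $\Phi F(\ga)\sim F'(\ga)$ for all lifted boundary connected $\ga$.
\end{thm}

\begin{proof}
Take the quadrangulation of Lemma \ref{quadlemma}, and let $\Omega$ and $\Omega'$ be the two minimal models. The differences between the degrees of corresponding steps form a $1$-cochain on $K$. It is a cocycle by Proposition \ref{wordprop}, and so a coboundary by Lemma \ref{connlemma}. (When $k$ is $0$ or $n$ there are no steps.) After shifting the objects $P'_c$, we may assume that corresponding steps have equal degrees.

We construct an isomorphism $\phi:\Omega\to\Omega'$ by induction on the size of intervals. It will have the form $\phi(g_x)=g'_x+w_x$, where $w_x$ is a sum of words of length at least two. For steps, $w_x=0$. Let $x$ be a longer cotight interval, and suppose that $\phi$ is defined on its proper subintervals. Then $\phi$ identifies $D_x$ with $D'_x$. We claim that
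\begin{equation}\label{attach}
\phi[dg_x]=[dg'_x]\ne0 .
\end{equation}

If $x$ is not tight then $H_x=0$. By \eqref{les}, $D_x$ is one-dimensional and is spanned by $[dg_x]$. The same holds in $\Omega'$, and \eqref{attach} follows.

If $x$ is tight then $h$ is a forest, and Lemma \ref{forestlemma} applies to both models. It shows that $[dg_x]$ and $[dg'_x]$ are non-zero and have the same degree. Unless $x$ is a diamond or a tripod, $D_x$ has only one non-zero class in this degree, and \eqref{attach} follows. For diamonds and tripods it follows from the formulas of Proposition \ref{wordprop}. Here $\phi(r)=r'$ and $\phi(s)=s'$, because the only possible correction terms $\beta_1'\beta_2'$ and $\beta_2'\beta_3'$ have the wrong degrees.

By \eqref{attach}, the generators $g_x$ and $g'_x$ have equal degrees, and $\phi(dg_x)=dg'_x+dw_x$ for some homogeneous $w_x$. This completes the induction. The functor $\phi$ is triangular with respect to word length, so it is an isomorphism. By Lemma \ref{genlemma} we obtain quasi-equivalences
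$$\X\xleftarrow{\ \sim\ }\Omega^{\mathrm{pretr}}\cong(\Omega')^{\mathrm{pretr}}\xrightarrow{\ \sim\ }\X',$$
and Lemma \ref{slidelemma} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The last sentence of the theorem follows from Theorem \ref{rigidthm} and Proposition \ref{existprop}.

Let $\X$ be stable, and choose an extension $\X_N$ with $N\ge\max(2,b_1)$. Theorem \ref{rigidthm} applies to $(\Si,m_N,k+N)$. Extend a quadrangulation $Q$ of $(\Si,m)$ by the $2N$ added squares, and use this extension to define $\B(\Si,m_N,k+N)$. Then $\X_N$ is quasi-equivalent to this category. By Lemma \ref{genlemma}, $\X$ is identified with the full subcategory generated by the objects $(\ga_c)_N$.

These objects all have the same states on the added squares, and the added edges form trees attached to $\Ga$. So a strand diagram between two of them has multiplicity zero on the added edges. The subcategory is therefore $\B(\Si,m,k)$, and Lemma \ref{slidelemma} matches the remaining objects.
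\end{proof}

The proof of Lemma \ref{slidelemma} applies equally to the inclusion of $\B(\Si,m,k)$ in $\B(\Si,m_N,k+N)$. So the bordered category is itself stable. Fact (4) in Proposition \ref{existprop} now gives the following consequence.

\begin{cor}
Let $\ga$ and $\ga'$ be lifted boundary connected dividing sets. In any stable bypass category, $\Hom^*(F(\ga),F(\ga'))$ is isomorphic, up to shift, to the sutured Floer homology of the suitably oriented manifold $M(\ga,\ga')$ in the $\mathrm{Spin}^c$ structure given by the lifts.
\end{cor}

\section{Comparison to formal contact categories}\label{formalsec}

In this section we prove Theorem \ref{formalthm}. Following \cite{C}, dg categories are now ungraded and dividing sets are not lifted.

Let $\mathcal P$ be the linear category generated by isotopy classes of bypass moves, in which trivial moves are identities and disjoint moves commute. The category $\Ko_+(\Si,m)$ is the pretriangulated hull of a localization $\mathcal P\to\mathcal L$. Cooper describes $\mathcal L$ by a universal property and constructs it as a homotopy pushout \cite[\S 2.3]{C}. Except in Theorem \ref{extrathm}(2), we use only two properties, which hold in either description. First, bypass triangles are distinguished in $\mathcal L$, so that dividing sets with a contractible component are contractible \cite[Cor.~4.10]{C}. Second, a functor from $\mathcal P$ which makes all bypass triangles distinguished factors through $\mathcal L$ up to homotopy.

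\subsection{Modules}

\begin{lemma}\label{modlemma}
For each quadrangulation and each set $T$ of squares, there is a functor $M_T$ from $\mathcal P$ to finite-dimensional vector spaces with the following properties. It takes bypass triangles to exact triangles, and it vanishes on dividing sets with a contractible component. The space $M_T(\ga_S)$ is one-dimensional if $S=T$ and zero otherwise.
\end{lemma}

\begin{proof}
Let $\delta$ be the elementary dividing set of $\rho^{-1}Q$ with occupied set $T$. Put $M_T(\ga)=\SFH(-M(\delta,\ga))$, or zero if the weights differ. The values are as stated by Remark \ref{normremark} and \cite[Prop.~9.18]{J}.

A bypass on the top induces a contact gluing map. These maps are natural, respect composition, and are the identity for an invariant layer \cite{HKM,JZ}. Trivial bypasses give invariant layers, and disjoint bypasses commute \cite[\S 2]{HT}. The space of representatives of a dividing set without contractible components is simply connected \cite[\S 2.2.2]{HT}, so we may pass to isotopy classes. Thus $M_T$ is a functor on $\mathcal P$. Exactness is Honda's bypass triangle \cite[\S 6]{EVVZ}.
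\end{proof}

An exact triangle of vector spaces is distinguished. So $M_T$ extends to a functor from $\Ko_+(\Si,m)$ to complexes with finite-dimensional homology.

\subsection{Decategorification}

Suppose that every component of $R_+$ meets $\partial\Si$. Then $H_1(R_+,\partial_+\Si;\FF)$ has dimension $k$. Let $\epsilon(\ga)$ be the image of the generator of its top exterior power in $\bigwedge^kH_1(\Si,\partial_+\Si;\FF)$. For all other $\ga$, put $\epsilon(\ga)=0$. This is the map of \cite[Prop.~5.14]{C}, with the convention on closed regions that additivity requires.

\begin{thm}\label{kthm}
The map $\epsilon$ induces an isomorphism from $K_0(\Ko_+(\Si,m))$ to $\bigwedge^*H_1(\Si,\partial_+\Si;\FF)$.
\end{thm}

\begin{proof}
Retract $R_+$ onto the union of $\partial_+\Si$ and a graph with $r$ interior vertices and $r+k$ edges. Form the wedge of the edges, viewed as relative $1$-chains of $\Si$ modulo boundaries. Contract it with the $r$ functionals which give the coefficients of the vertices in the boundary of a chain. The result is $\epsilon(\ga)$, in both cases of the definition.

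In a bypass triple, the three graphs can be chosen to differ in one edge, and the three choices of that edge bound a triangle. The formula is linear in this edge, so $\epsilon$ sums to zero on the triple. It also vanishes when $\ga$ has a contractible component. Indeed, an innermost such component either bounds a closed component of $R_+$, or gives a non-zero class which dies in $\Si$.

The group $K_0$ is an $\FF$-vector space, since the shift is the identity. By the argument of Lemma \ref{genlemma}, the relations just checked reduce each dividing set to a sum of elementary ones, and the same relations hold in $K_0$. So the classes $[\ga_S]$ span $K_0$. The dimension of the homology of $M_T$, taken modulo $2$, is additive on distinguished triangles. It defines a functional on $K_0$ which is $1$ on $[\ga_T]$ and $0$ on the other $[\ga_S]$. Hence the $[\ga_S]$ form a basis.

The positive diagonals of the squares form a basis of $H_1(\Si,\partial_+\Si;\FF)$, and $\epsilon(\ga_S)$ is the wedge of those in $S$. So $[\ga_S]\mapsto\epsilon(\ga_S)$ is an isomorphism. By the reduction above, it takes every $[\ga]$ to $\epsilon(\ga)$.
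\end{proof}

\subsection{Extra morphisms}

\begin{thm}\label{extrathm}
Suppose that $n\ge2$.
\begin{enumerate}
\item No fully faithful linear functor from the homotopy category of $\Ko_+(\Si,m)$ to that of $\A(\Z)$-modules takes each dividing set to the module of its cap.
\item In the homotopy pushout $\mathcal L$, some dividing set has an infinite-dimensional endomorphism algebra in homology. Hence $\Ko_+(\Si,m)$ is not Morita equivalent to any finite-dimensional dg algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Choose two adjacent squares, one occupied and one empty. Their hexagon supports a bypass triangle
$$A\xrightarrow{f}B\xrightarrow{g}C\xrightarrow{h}A,$$
any two of whose vertices are elementary for a common quadrangulation.

(1) In $\mathcal P$ there are factorizations $gf=ba$ and $hg=b'a'$ through dividing sets $Y$ and $Y'$ with contractible components \cite[Rem.~4.12]{C}. Form the Drinfeld quotient of $\mathcal P$ by $Y$ and $Y'$, with contractions $\varepsilon$ and $\varepsilon'$ \cite{D}. The cycle
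$$\omega=hb\varepsilon a+b'\varepsilon'a'f$$
represents an element of the Massey product $\langle h,g,f\rangle$. Any functor which makes $Y$ and $Y'$ contractible factors through this quotient, uniquely up to homotopy \cite{T}. So $\omega$ has a natural image in $\mathcal L$.

The Massey product of a distinguished triangle contains the identity \cite{GM}. Hence there are morphisms $u:A\to C$ and $v:B\to A$ in the homotopy category of $\mathcal L$ with
$$1_A=\omega+hu+vf .$$
Choose $M_T$ with $M_T(A)\ne0$. Since $M_T(Y)$ and $M_T(Y')$ are zero, $\omega$ acts as zero. So $hu+vf$ acts as the identity, and is not nilpotent.

Now consider the modules of the caps. Computed in an arc diagram for which $A$ is elementary, the endomorphism algebra of $A$ is spanned by the identity and by classes of non-zero multiplicity. It is therefore local, with nilpotent radical. If $B$ is elementary for the same diagram, every endomorphism which factors through $B$ has non-zero multiplicity and lies in the radical. The same holds for $C$, using another diagram. So the image of $hu+vf$ would be nilpotent, a contradiction.

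(2) For each bypass move, the pushout freely adjoins generators which make its triangle distinguished \cite[Def.~2.13]{C}. These include homotopies $\eta:B\to A$, $C\to B$, $A\to C$ for the three composites. Write $\theta$ for the maps of the triangle. An exact triangle of vector spaces represents these generators once we choose $\eta$ with $\theta\eta+\eta\theta=1$ and $\eta^2=0$; the higher generators act as zero. Such an $\eta$ amounts to a choice of complements to the kernels of the three maps.

Our triangle is attached once for each of its three moves. So it has two independent families $\eta$ and $\eta'$, and the sums $u=\eta+\eta'$ are cycles. Let $M$ be a direct sum of three modules from Lemma \ref{modlemma}, one vanishing at each vertex of the triangle. We can choose them so that
$$M(A)=\langle x,z\rangle,\qquad M(B)=\langle x,y\rangle,\qquad M(C)=\langle y,z\rangle,$$
where $f$, $g$ and $h$ preserve $x$, $y$ and $z$ respectively and kill the other basis vector. Extend scalars to the field $\FF(t)$. Define $\eta$ by the complements spanned by $x$, $y$, $z$, and $\eta'$ by those spanned by $x+tz$, $y+tx$, $z+ty$. Choose all other homotopies arbitrarily.

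Then $u:M(B)\to M(A)$ is given by $x\mapsto tz$ and $y\mapsto tx+t^2z$, and has determinant $t^2$. By symmetry, the cycle $u^3:A\to A$ acts with determinant $t^6$. It is therefore transcendental over $\FF$, and its powers are linearly independent in homology. On the other hand, morphisms between perfect modules over a finite-dimensional dg algebra have finite-dimensional homology.
\end{proof}

Theorems \ref{kthm} and \ref{extrathm} together prove Theorem \ref{formalthm}.

\begin{remark}\label{diskremark}
The proof of \cite[Thm.~6.14]{C} asserts that the localization does not change the morphisms between elementary dividing sets. The cycles above show that it does. Part (1) shows that the failure is not caused merely by attaching each triangle several times. The identification of Tian's disk category with a strands algebra \cite[Thm.~6.13]{C} and the embedding theorem \cite[Thm.~1.1]{HT} are not affected.
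\end{remark}

\section{Comparison to geometric categories}\label{geosec}

In this section we show that exactness forces a linear relation among tight contact structures on any surface with a non-contractible curve. It is the Jones--Wenzl relation discussed in \cite[\S 5.4.1]{C}, which is known to hold for contact invariants \cite{HKM}. The surface may be closed.

\begin{proof}[Proof of Theorem \ref{geothm}]
Choose a dividing set $\ga$ which has no contractible components and contains four parallel closed curves. Let $\ga'$ have two more. By Giroux's criterion, both identity morphisms are tight.

Over the annulus containing these curves, $S^1$-invariant contact structures are described by crossingless matchings in a square \cite{H,HKM}. Stacking corresponds to concatenation, a closed loop is overtwisted, and a single cup or cap is a bypass. Let $f:\ga\to\ga'$ and $g:\ga'\to\ga$ be the cup and cap in the same position. They are consecutive maps in a bypass triangle, the fold--unfold triangle of \cite[\S 2.3]{HT}. Let $f'$ and $g'$ be the cup and cap in the next position. Then
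$$gf=0,\qquad g'f=1,\qquad gf'=1 .$$
Consider the endomorphism
$$\zeta=(1+fg')(1+f'g)=1+fg'+f'g+fg'f'g$$
of $\ga'$. Each term is a single contact structure or zero. None of the last three is the identity, since that would force $g=0$ or $f=0$. Tight contact structures form a basis of the morphism space, so $\zeta\ne0$.

Let $G$ be a linear functor which makes the triangle distinguished. We have $g(1+f'g)=0$, so $G(1+f'g)$ factors through $G(f)$. We also have $(1+fg')f=0$. Therefore $G(\zeta)=0$. The relations $g'f=1$ and $gf'=1$ show that all four maps lift compatibly to the universal cover, where the same argument applies.
\end{proof}

In particular, the dg enhancement postulated in \cite[Assumption~8.1]{C} does not exist for these surfaces.

\section{Glossary of notation}

\noindent
\begin{tabular}{ll}
$n$, $k$, $b_1$ & $|m|/2-\chi(\Si)$, weight, first Betti number.\\
$Q$, $\Ga$, $E$ & quadrangulation, dual graph, edge set, \S\ref{defsec}.\\
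$\La$ & index set of lifted elementary dividing sets, \S\ref{defsec}.\\
$\rho$, $\ga^*_c$ & boundary rotation, rotated elementary dividing set, \S\ref{defsec}.\\
$P_c$, $L_c$ & the objects $F(\ga_c)$ and $F(\ga_c^*)$, \S\ref{elemsec}.\\
$\Omega$, $V_x$, $D_x$, $H_x$ & minimal model and the terms of \eqref{les}.\\
$g_x$ & generator of a cotight interval, \S\ref{elemsec}.\\
$R_c$ & resolution of $L_c$, Prop.~\ref{koszulprop}.\\
$\B(\Si,m,k)$ & graded bordered category, Prop.~\ref{existprop}.\\
$\Ko_+$, $\Co$ & formal and geometric contact categories.
\end{tabular}

\end{document}
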